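\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm,natbib,dsfont}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Full negative regression dependence: counterexamples by perturbation of independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Su and Hu that full negative regression dependence implies none of negative right-tail dependence, negative left-tail dependence and negative association. As in their work, the counterexamples are strictly positive and live on the minimal state spaces: a $2\times2\times3$ grid for the tail properties and $\{0,1,2\}^4$ for negative association. All of them come from one lemma on small perturbations of two independent blocks. For negative association, this lemma and two $3\times3$ integer matrices take the place of a machine check of $17\,532$ inequalities.
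\medskip

\noindent\textbf{MSC2020 subject classification}: Primary 60E15; Secondary 62H05.
\end{abstract}

\section{Introduction}

There are several ways to say that large values of some coordinates of a random vector go with small values of the others. \emph{Negative association} (NA), due to \citet{AS81} and \citet{JP83}, says it through covariances. \emph{Full negative regression dependence} (full NRD) says it through conditional distributions given the exact values of a block of coordinates. Conditioning on tail events instead leads to \emph{negative right-tail dependence} (NRTD) and \emph{negative left-tail dependence} (NLTD).

\citet{DR98} asserted that the two tail properties follow from full NRD, and asked whether NA does too. The proof of their assertion was found to be incomplete by \citet{HX06}; see also \citet{SZH25}. Recently, \citet{SH26} disproved all three implications. They gave a table of $12$ positive weights for the tail properties and a table of $81$ positive weights for NA, and showed that the first state space has the least possible size and the second is coordinate-wise minimal. They established full NRD for the two tables by computer enumeration of $56$ and $17\,532$ inequalities, respectively. We know of no other proof.

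This paper proves the same theorem, on the same state spaces and with strictly positive masses, without enumeration. We start from two independent blocks, each satisfying the NRD inequalities strictly, and multiply their joint mass function by $1-\eps K$. Every inequality that is strict at $\eps=0$ survives for small $\eps$. The others are decided by a first-order term, which is linear in $K$ and whose sign can be read off for the kernels $K$ that we use.

Perturbing a product distribution by a kernel with zero marginals is a classical device, familiar from the Farlie--Gumbel--Morgenstern and Sarmanov families; see \citet{Lee96} and \citet{BKG01}. From \citet{SH26} we take the state spaces, the events that witness the failures, and the explanation of the tail reversal by Simpson's paradox. The two-coordinate marginal of their larger table also guided our choice of a block concentrated near an antidiagonal. What is new here is the perturbation lemma and the two kernels. For completeness we also prove the minimality statements, by condensed versions of their arguments.

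Section~\ref{sec:def} fixes the notation and proves the perturbation lemma. Section~\ref{sec:tail} applies it to the tail properties, and Section~\ref{sec:na} to NA.

\section{Definitions and a perturbation lemma}
\label{sec:def}

For $\bm X=(X_1,\dots,X_n)$ and $J\subseteq\{1,\dots,n\}$, write $\bm X_J=(X_j)_{j\in J}$. Vectors are compared coordinate by coordinate, and ``increasing'' is meant in the weak sense. An upper set is \emph{nontrivial} if it is neither empty nor the whole state space. The usual stochastic order $\bm X\le_{\rm st}\bm X'$ means that $\P(\bm X\in U)\le\P(\bm X'\in U)$ for all upper sets $U$.

\begin{definition}
\citep{AS81,JP83} The vector $\bm X$ is NA if $\Cov(f(\bm X_I),g(\bm X_J))\le0$ for all disjoint $I,J$ and all increasing $f,g$ for which the covariance exists.
\end{definition}

\begin{definition}
\citep{DR98} The vector $\bm X$ is full NRD, NLTD or NRTD if, respectively,
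\begin{align}
 [\bm X_I\mid \bm X_J=\bm a]&\ge_{\rm st}[\bm X_I\mid \bm X_J=\bm a'],\label{eq:nrd}\\
 [\bm X_I\mid \bm X_J\le\bm a]&\ge_{\rm st}[\bm X_I\mid \bm X_J\le\bm a'],\label{eq:nltd}\\
 [\bm X_I\mid \bm X_J>\bm a]&\ge_{\rm st}[\bm X_I\mid \bm X_J>\bm a']\label{eq:nrtd}
\end{align}
for all disjoint $I,J$ and all $\bm a\le\bm a'$ for which both conditioning events have positive probability. (For non-discrete vectors, \eqref{eq:nrd} asks for a stochastically decreasing version of the conditional distribution.)
\end{definition}

We shall use Chebyshev's inequality: if $T'$ is an independent copy of a real random variable $T$, and $f,g$ are bounded and increasing, then
\begin{equation}\label{eq:cheb}
 \Cov(f(T),g(T))=\tfrac12\,\E\big[(f(T)-f(T'))(g(T)-g(T'))\big]\ge0 .
\end{equation}
The inequality is strict if $f$ is strictly increasing and $g(T)$ is not almost surely constant.

In the rest of this section, every random vector has a strictly positive mass function on a product of sets of the form $\{0,1,\dots,r\}$, $r\ge1$. A \emph{step} of $\bm X$ is a pair of events
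$$
 D=\{\bm X_J=\bm a\},\qquad D'=\{\bm X_J=\bm a'\},
$$
where the state $\bm a'$ is obtained from $\bm a$ by adding $1$ to one coordinate. The \emph{increment} of a function $f$ along this step is
$$
 \partial f=\E[f(\bm X)\mid D']-\E[f(\bm X)\mid D].
$$
Thus all increments of a function of two coordinates are positive exactly when $f$, $\E[f\mid X_1]$ and $\E[f\mid X_2]$ are strictly increasing.

Call $\bm X$ \emph{strictly NRD} if
\begin{equation}\label{eq:strict}
 \P(\bm X_I\in U\mid D)>\P(\bm X_I\in U\mid D')
\end{equation}
for every step, every nonempty $I$ disjoint from its block $J$, and every nontrivial upper set $U$. This implies full NRD, because any two comparable states are joined by a sequence of steps. A single random variable is vacuously strictly NRD. Finally, call a function $h$ \emph{admissible} for $\bm X$ if it is strictly increasing in each coordinate and $\E[h(\bm X)\id_U(\bm X)]>0$ for every nontrivial upper set $U$.

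\begin{lemma}\label{lem:perturb}
Under $\P$, let $\bm Y$ and $\bm Z$ be independent and strictly {\rm NRD}, each with one or two coordinates. Let $K$ satisfy $\E K(\bm y,\bm Z)=\E K(\bm Y,\bm z)=0$ for all $\bm y,\bm z$. Suppose that, for every step $(D,D')$ of $\bm Z$, the function
\begin{equation}\label{eq:h}
 h(\bm y)=\E[K(\bm y,\bm Z)\mid D']-\E[K(\bm y,\bm Z)\mid D]
\end{equation}
is admissible for $\bm Y$, and that the same holds with the two blocks interchanged. Then, for all sufficiently small $\eps>0$,
\begin{equation}\label{eq:peps}
 \P_\eps(\bm Y=\bm y,\bm Z=\bm z)=\P(\bm Y=\bm y)\,\P(\bm Z=\bm z)\,\big(1-\eps K(\bm y,\bm z)\big)
\end{equation}
is a strictly positive distribution under which $\bm X=(\bm Y,\bm Z)$ is strictly {\rm NRD}.
\end{lemma}

\begin{proof}
The masses \eqref{eq:peps} sum to one and are positive for small $\eps$. There are finitely many inequalities \eqref{eq:strict}, so it suffices to prove each one for small $\eps>0$.

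Fix a step of $\bm X$. By symmetry, assume that the raised coordinate belongs to $\bm Z$. The step is then $(C\cap D,C\cap D')$, where $(D,D')$ is a step of $\bm Z$ and the event $C$ fixes some coordinates of $\bm Y$, possibly none. Let $F$ be a nontrivial increasing event determined by the unconditioned coordinates. We must show that
$$
 \Delta(\eps)=\P_\eps(F\mid C\cap D)-\P_\eps(F\mid C\cap D')>0 .
$$

\emph{Case 1: $F$ is not determined by $\bm Y$.} Write $F_{\bm y}=\{\bm z:(\bm y,\bm z)\in F\}$. By independence,
$$
 \Delta(0)=\sum_{\bm y}\P(\bm Y=\bm y\mid C)\,\big[\P(\bm Z\in F_{\bm y}\mid D)-\P(\bm Z\in F_{\bm y}\mid D')\big].
$$
A bracket is zero if $F_{\bm y}$ is trivial, and is positive otherwise because $\bm Z$ is strictly NRD. Some $F_{\bm y}$ is nontrivial, and we may choose this $\bm y$ compatible with $C$, since $F$ does not involve the coordinates that $C$ fixes. Hence $\Delta(0)>0$, and continuity finishes this case.

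\emph{Case 2: $F$ is determined by $\bm Y$.} With $k(\bm y)=\E[K(\bm y,\bm Z)\mid D]$, we have
\begin{align*}
 \P_\eps(F\mid C\cap D)&=\frac{\P(F\mid C)-\eps\,\E[k(\bm Y)\id_F\mid C]}{1-\eps\,\E[k(\bm Y)\mid C]}\\
 &=\P(F\mid C)-\eps\,\Cov(k(\bm Y),\id_F\mid C)+O(\eps^2).
\end{align*}
Subtracting the same expansion for $D'$ gives, with $h$ as in \eqref{eq:h},
$$
 \Delta(\eps)=\eps\,\Cov(h(\bm Y),\id_F\mid C)+O(\eps^2).
$$
If $C$ fixes no coordinate, the covariance is positive because $h$ is admissible and has mean zero. Otherwise exactly one coordinate of $\bm Y$ remains free. As functions of that coordinate, $h$ is strictly increasing and $\id_F$ is increasing and nonconstant, so the covariance is positive by \eqref{eq:cheb}.
\end{proof}

Below, a function of two coordinates is displayed as a matrix. The first coordinate indexes the rows, the second indexes the columns, and both start at $0$.

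\section{Full NRD does not imply the tail properties}
\label{sec:tail}

\subsection{Conditioning blocks that cannot fail}

The next statement combines the classical mixing argument \citep[Chapter~5]{BP81} with the observation of \citet{SH26} on binary coordinates. It is needed only for minimality.

\begin{proposition}\label{prop:safe-tail}
Let $\bm X$ be full {\rm NRD}. Then \eqref{eq:nltd} and \eqref{eq:nrtd} hold if $|J|=1$, and also if each $X_j$, $j\in J$, takes at most two values.
\end{proposition}

\begin{proof}
Raise the thresholds one at a time. Each intermediate event contains one of the two original events, so it has positive probability. Suppose that the threshold of $X_j$ is being raised. Under either hypothesis, the constraints on the other coordinates amount to an event $C=\{\bm X_L=\bm c\}$, where $L\subseteq J\setminus\{j\}$ may be empty. For an upper set $U$, the function $t\mapsto\P(\bm X_I\in U\mid C,X_j=t)$ is decreasing by \eqref{eq:nrd}. For either kind of tail, raising the threshold makes the conditional distribution of $X_j$ stochastically larger, so the mean of this function cannot increase.
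\end{proof}

\subsection{A \texorpdfstring{$2\times2\times3$}{2 x 2 x 3} counterexample}

Let $Y$ be uniform on $\{0,1\}$. Let $\bm Z$ have mass function $\ell/10$ on $\{0,1\}\times\{0,1,2\}$, where
\begin{equation}\label{eq:tail-data}
 \ell=\begin{pmatrix}1&1&2\\3&2&1\end{pmatrix},\qquad
 b=\begin{pmatrix}-15&0&4\\0&1&5\end{pmatrix},\qquad
 K(y,\bm z)=(2y-1)\,b(\bm z).
\end{equation}

\begin{proposition}\label{prop:tail}
For small $\eps>0$, the distribution of $\bm X=(Y,Z_1,Z_2)$ given by \eqref{eq:peps} and \eqref{eq:tail-data} is strictly positive and strictly {\rm NRD}, but is not {\rm NRTD}.
\end{proposition}

\begin{proof}
The values of $\P(Z_1=1\mid Z_2)$ are $\frac34>\frac23>\frac13$, those of $\P(Z_2\ge1\mid Z_1)$ are $\frac34>\frac12$, and those of $\P(Z_2=2\mid Z_1)$ are $\frac12>\frac16$. So $\bm Z$ is strictly NRD.

The function $b$ has mean zero and is strictly increasing. Its conditional means are $-\frac74<\frac76$ given $Z_1$, and $-\frac{15}4<\frac23<\frac{13}3$ given $Z_2$. Hence all its increments are positive. It is also admissible, because a nontrivial upper set contains $(1,2)$ and omits $(0,0)$, the only state where $b<0$. Likewise, $2y-1$ has mean zero, has a positive increment and is admissible. Every increment of $K$ in one block is therefore a positive multiple of an admissible function of the other, and Lemma~\ref{lem:perturb} applies.

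Under $\P_\eps$ the distribution of $\bm Z$ is unchanged, and $\P_\eps(Y=1\mid\bm Z)=\frac12(1-\eps b(\bm Z))$. Thus
\begin{equation}\label{eq:reversal}
\begin{aligned}
 \P_\eps(Y=1\mid Z_1\ge0,\ Z_2\ge1)&=\tfrac12\big(1-\tfrac52\eps\big),\\
 \P_\eps(Y=1\mid Z_1\ge1,\ Z_2\ge1)&=\tfrac12\big(1-\tfrac73\eps\big).
\end{aligned}
\end{equation}
The second probability is the larger, which contradicts \eqref{eq:nrtd} for the thresholds $(-1,0)\le(0,0)$.
\end{proof}

\subsection{The left tail and the minimal size}

\begin{proposition}
If $\bm X$ is as in Proposition~\ref{prop:tail}, then $-\bm X$ is full {\rm NRD} but not {\rm NLTD}.
\end{proposition}

\begin{proof}
Negation reverses both the order of the conditioning values and the stochastic order, so it preserves \eqref{eq:nrd}. By \eqref{eq:reversal}, the increasing event $\{-Y=0\}$ is less likely given $-\bm Z\le(-1,-1)$ than given $-\bm Z\le(0,-1)$. Hence \eqref{eq:nltd} fails.
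\end{proof}

\begin{proposition}
Suppose that a finitely valued full-{\rm NRD} vector violates \eqref{eq:nltd} or \eqref{eq:nrtd} for the blocks $I,J$. Then the product of the numbers of states of the $X_i$, $i\in I\cup J$, is at least $12$, the value attained above.
\end{proposition}

\begin{proof}
Discard the constant coordinates. At least one coordinate remains in $I$. By Proposition~\ref{prop:safe-tail}, at least two remain in $J$, and one of these has three or more states. The product is thus at least $2\cdot2\cdot3$.
\end{proof}

\section{Full NRD does not imply negative association}
\label{sec:na}

We first construct the counterexample on $\{0,1,2\}^4$, and then show that no coordinate can be removed or made binary.

\subsection{A counterexample on \texorpdfstring{$\{0,1,2\}^4$}{four ternary coordinates}}

Let $\bm Y$ and $\bm Z$ each have mass function $m/29$ on $\{0,1,2\}^2$, where
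\begin{equation}\label{eq:na-data}
 m=\begin{pmatrix}1&1&8\\1&7&1\\8&1&1\end{pmatrix},\qquad
 u=\begin{pmatrix}-41&-3&3\\-3&-2&4\\3&4&5\end{pmatrix},\qquad
 v=\id_{\{(2,2)\}}-\id_{\{(0,0)\}}.
\end{equation}
Take the symmetric kernel
\begin{equation}\label{eq:na-kernel}
 K(\bm y,\bm z)=u(\bm y)u(\bm z)+2u(\bm y)v(\bm z)+2v(\bm y)u(\bm z)+2v(\bm y)v(\bm z),
\end{equation}
and let $A$ be the upper set $\{1,2\}^2$.

\begin{proposition}\label{prop:na}
For small $\eps>0$, the distribution of $\bm X=(\bm Y,\bm Z)$ given by \eqref{eq:peps}, \eqref{eq:na-data} and \eqref{eq:na-kernel} is strictly positive and strictly {\rm NRD}. It is not {\rm NA}, since under $\P_\eps$
$$
 \Cov\big(\id_A(\bm Y),\id_A(\bm Z)\big)=\frac{\eps}{29^2}>0 .
$$
\end{proposition}

\begin{proof}
The values of $\P(Y_2\ge1\mid Y_1)$ are $\frac9{10}>\frac89>\frac2{10}$, and those of $\P(Y_2=2\mid Y_1)$ are $\frac8{10}>\frac19>\frac1{10}$. As $m$ is symmetric, both blocks are strictly NRD.

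The entrywise product of $m$ and $u$ is
\begin{equation}\label{eq:mu}
 \begin{pmatrix}-41&-3&24\\-3&-14&4\\24&4&5\end{pmatrix},
\end{equation}
with row sums $-20$, $-13$ and $33$. So $u$ has mean zero, and its conditional means given either coordinate are $-2<-\frac{13}9<\frac{33}{10}$. The function $v$ also has mean zero, with conditional means $-\frac1{10}<0<\frac1{10}$. Since $u$ is strictly increasing and $v$ is increasing,
\begin{equation}\label{eq:increments}
 \partial u>0\quad\text{and}\quad\partial v\ge0\qquad\text{along every step.}
\end{equation}

Write $f[U]=\sum_{\bm y\in U}m(\bm y)f(\bm y)$. We claim that
\begin{equation}\label{eq:upper}
 v[U]=1\quad\text{and}\quad u[U]\ge u[A]=-1\qquad\text{for every nontrivial upper set }U.
\end{equation}
Such a set contains $(2,2)$ and omits $(0,0)$, which gives $v[U]=1$. In \eqref{eq:mu}, it can contain an entry $-3$ only together with the adjacent $24$, so the states outside $A$ contribute at least $0$ to $u[U]$. It can contain the entry $-14$ only together with all of $A$, whose entries sum to $-1$. This proves \eqref{eq:upper}.

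The kernel $K$ has zero marginals because $u$ and $v$ have mean zero. Along a step of $\bm Z$, the function \eqref{eq:h} is
$$
 h=(\partial u)\,(u+2v)+2(\partial v)\,(u+v).
$$
Both $u+2v$ and $u+v$ are strictly increasing, and \eqref{eq:upper} gives $(u+2v)[U]\ge1$ and $(u+v)[U]\ge0$. By \eqref{eq:increments}, $h$ is admissible. As $K$ is symmetric, Lemma~\ref{lem:perturb} applies.

Finally, $\P_\eps$ leaves the distribution of each block unchanged, so the covariance in the statement equals
\begin{align*}
 -\eps\,\E\big[K(\bm Y,\bm Z)\id_A(\bm Y)\id_A(\bm Z)\big]
 &=-\frac{\eps}{29^2}\big(u[A]^2+4u[A]v[A]+2v[A]^2\big)\\
 &=-\frac{\eps}{29^2}(1-4+2)=\frac{\eps}{29^2}.\qedhere
\end{align*}
\end{proof}

\begin{remark}[The choice of the kernel]
Because $m$ is concentrated on an antichain, $u$ can have positive increments and still be negatively correlated with $\id_A$. Adding $v$ repairs this defect exactly: $w=u+v$ satisfies $w[U]\ge0$ for all upper sets, with equality at $A$. Now $K(\bm y,\bm z)=2w(\bm y)w(\bm z)-u(\bm y)u(\bm z)$. The first term is large enough to control the regression inequalities, but it integrates to zero over $A\times A$, where the second term decides the sign.
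\end{remark}

\begin{remark}[An explicit parameter]
One may take $\eps=10^{-13}$ in Propositions~\ref{prop:tail} and~\ref{prop:na}. In both, $K$ is integer valued with $|K|\le41^2+4\cdot41+2=1847$, and the masses of $\P$ have a common denominator $N\le841$. Each inequality \eqref{eq:strict} says that
$$
 N^2\big[\P_\eps(F\cap D)\P_\eps(D')-\P_\eps(F\cap D')\P_\eps(D)\big]>0,\qquad F=\{\bm X_I\in U\}.
$$
The left side is a polynomial in $\eps$ with integer coefficients, whose absolute values sum to at most $2(841\cdot1848)^2<10^{13}$. It is positive for small $\eps>0$, so its lowest nonzero coefficient is at least $1$. That term outweighs all the others when $0<\eps\le10^{-13}$.
\end{remark}

\subsection{Why fewer coordinates or states do not suffice}

The following result and the case distinction in its proof are due to \citet[Section~4.2]{SH26}.

\begin{proposition}\label{prop:safe-na}
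A full-{\rm NRD} vector is {\rm NA} if it has at most three coordinates, or if it has four coordinates of which one is binary.
\end{proposition}

\begin{proof}
By Hoeffding's identity $\Cov(S,T)=\iint\Cov(\id_{\{S>s\}},\id_{\{T>t\}})\,ds\,dt$ \citep{Leh66}, it suffices to treat two events $\{\bm X_I\in V\}$ and $\{\bm X_J\in U\}$, with $I,J$ disjoint and $U,V$ upper sets. Put
$$
 h=h(\bm X_J)=\P(\bm X_I\in V)-\P(\bm X_I\in V\mid\bm X_J).
$$
We need $\E[h\id_{\{\bm X_J\in U\}}]\ge0$. Here $\E h=0$, and full NRD makes $h$ and each $\E[h\mid X_j]$, $j\in J$, increasing. So \eqref{eq:cheb} gives
\begin{equation}\label{eq:one}
 \E\big[h\id_{\{X_j\in W\}}\big]\ge0\qquad\text{for $j\in J$ and every upper set $W\subseteq\R$.}
\end{equation}
This settles the case $|J|=1$, and by symmetry the case $|I|=1$.

In the remaining case we may assume that $J=\{1,2\}$ and that $X_1$ takes the two values $0$ and $1$. Let $U_0\subseteq U_1$ be the sections of $U$ at these values. If $h(0,\cdot)\ge0$ on $U_0$, then \eqref{eq:cheb}, applied given $X_1=1$, and \eqref{eq:one} yield
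$$
 \E[h\id_{\{\bm X_J\in U\}}]\ge\E[h\id_{\{X_1=1,\,X_2\in U_1\}}]
 \ge\P(X_2\in U_1\mid X_1=1)\,\E[h\id_{\{X_1=1\}}]\ge0 .
$$
Otherwise $h(0,\cdot)$ is negative at a point of $U_0$, and hence everywhere outside $U_0$. Then, again by \eqref{eq:one},
\[
 \E[h\id_{\{\bm X_J\in U\}}]=\E[h\id_{\{X_2\in U_1\}}]-\E[h\id_{\{X_1=0,\,X_2\in U_1\setminus U_0\}}]\ge0 .\qedhere
\]
\end{proof}

Thus Proposition~\ref{prop:na} uses the least possible number of coordinates and, for that number, the least possible number of states in each.

\end{document}
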